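\documentclass[a4paper,12pt]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\allowdisplaybreaks

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\L{\mathcal{L}}
\def\n{\nabla}
\def\e{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\TV}{d_{\mathrm{TV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{\Large\bfseries A Berry--Esseen theorem for geodesic random walks\\ under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that after $N$ steps an isotropic geodesic random walk, started at any point of a complete manifold, is within $C/\sqrt N$ of Brownian motion in total variation. The constant depends on the manifold only through its dimension, a lower Ricci bound and the volume of one ball. The exponent is optimal, and without the volume dependence the theorem is false. We then treat non-isotropic steps and Stein's method for identically distributed pairs, for initial laws with a density. No bound on the sectional curvature, on derivatives of the curvature or on the injectivity radius is used.
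\end{abstract}

\section{Introduction}

A geodesic random walk repeatedly picks a random tangent vector and follows the geodesic it generates. By the central limit theorem of J{\o}rgensen \cite{J}, such a walk with small steps approximates Brownian motion. This article determines the rate of the approximation when the only curvature information is a lower bound on the Ricci tensor.
\bigbreak
Thompson \cite{T} developed Stein's method on Riemannian manifolds and proposed two further aims: rates in the central limit theorem for geodesic random walks, and weaker geometric hypotheses. His bounds rest on uniform estimates for three derivatives of the heat semigroup, whose constants involve the curvature tensor and its derivatives. The higher Stein factors of Le, Lewis, Bharath and Fallaize \cite{LLBF} also need more than a lower Ricci bound. For Gaussian steps of size $\e$, Cheng, Zhang and Sra \cite{CZS} obtain a Wasserstein error of order $\e$, up to logarithms, with constants depending on a bound for the sectional curvature; see also \cite{ZS}. Lebeau and Michel \cite{LM} analyse the ball walk on a fixed compact manifold. Kuwada \cite{Ku} proves convergence under a Ricci condition, on a fixed manifold and without a rate. We have found no rate in the literature that is uniform under a lower Ricci bound.
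\bigbreak
There are two obstacles. Under a lower Ricci bound there is no uniform estimate even for the Hessian of a harmonic function, as smoothed cones show. Moreover a step may be far longer than the injectivity radius, and comparison geometry says nothing about a geodesic beyond its first conjugate point.
\bigbreak
\textbf{Main results.} Let $M$ be complete, of dimension $n$, with $\Ric\geq -K$. Let $X$ be the walk from $x$ whose steps are $\e$ times a standard Gaussian vector, or another isotropic vector satisfying condition (I) below. Let $B$ be Brownian motion from $x$ and put $t=N\e^2$. Theorem \ref{thm:main} states that
\begin{equation}\label{eq:intro}
\TV(\L(X_N),\L(B_t))\leq \frac{C}{v\sqrt N},\qquad v:=\frac{\operatorname{vol}B(x,\sqrt t)}{t^{n/2}},
\end{equation}
where $C$ depends only on $n$, the step law and an upper bound for $Kt$. It also gives a Wasserstein bound of order $\e$. If the starting point is spread over a ball of radius comparable to one step, then the factor $v$ disappears.

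In particular, along a non-collapsing sequence of manifolds with a common lower Ricci bound, the walks converge at time $t$ to the heat kernel of the limit space (see \cite{Ding}) as soon as $N\to\infty$, however fast the curvature blows up.

Section \ref{sec:ex} shows that the exponent $1/2$ in \eqref{eq:intro} cannot be improved, even on surfaces of non-negative curvature. It also exhibits a manifold with $\Ric>0$ and times $t_N$ for which the left-hand side tends to $1$. So the volume cannot be omitted.
\bigbreak
Steps that are not isotropic are carried along the walk by parallel transport. For non-lattice steps with three moments and a square-integrable initial density, Theorem \ref{thm:general} gives the rate $N^{-1/2}$ with no volume assumption. On compact non-collapsed manifolds, Theorem \ref{thm:third} replaces the third derivative estimate of \cite{T} by an averaged one. It yields a rate for martingale steps, including the simple random walk (Theorem \ref{thm:mart}), and a version of Stein's method for pairs (Theorem \ref{thm:pairs}). We do not claim that the exponent in these last three theorems is optimal. We do not treat drifts, or non-isotropic walks started from a point.
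\bigbreak
The method is to expand in the spectral variable of the geodesic flow. The missing third derivative of the test function can then be moved onto the law of the walk, where it is paid for by the dissipation of the $L^2$ norm. Several ingredients are borrowed. Integrating Bochner's Hessian bound along geodesics is central to Cheeger and Colding \cite{CC}, and to work on hypocoercivity \cite{CLW,EL}. Passing from resolvents to powers in operator norm follows Ichinose and Tamura \cite{IT}. The tail estimate is of Carne--Varopoulos type \cite{Ca}, proved with the martingales of Lyons and Zheng \cite{LZ}, and the splitting is Nummelin's \cite{Nu}. Section \ref{sec:der} uses Savar\'e's observation \cite{Sa} that $\Delta|\n u|^2$ is controlled as a measure, and heat-regularized distance functions as in \cite{CN}.
\bigbreak
\textbf{Organization of the paper.} Section \ref{sec:ric} recalls the geometry we need, Section \ref{sec:walks} defines the walks and Section \ref{sec:taylor} analyses one step. The main results are in Section \ref{sec:main}, the compact case in Section \ref{sec:unif} and the examples in Section \ref{sec:ex}. The estimates on which they rely are proved in Sections \ref{sec:op} and \ref{sec:der}, which use only Sections \ref{sec:ric}--\ref{sec:taylor}.

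\section{Ricci curvature}\label{sec:ric}

Throughout, $M$ is connected, complete and without boundary, of dimension $n\geq2$, with $\Ric\geq-K$ and $K\geq0$. We write $\mu$ for the volume measure, $V(x,r):=\mu(B(x,r))$, and $\W$ for the $L^1$-Wasserstein distance. The semigroup $P_t=e^{t\Delta/2}$ has kernel $p_t$, and $\nu P_t$ denotes its action on a measure $\nu$. Positive constants $c,C$ may change from line to line. In this section they depend only on $n$ and $K$.
\bigbreak
\textbf{Volume.} Before the cut locus, the Jacobian of $\exp_x$ at $w$ is at most $e^{C|w|}$. By the Bishop--Gromov theorem \cite{Pe},
\begin{equation}\label{eq:BG}
V(x,R)\leq C(R/r)^ne^{CR}\,V(x,r),\qquad 0<r\leq R.
\end{equation}
Hence $V(x,r)\leq Ce^{Cd(x,y)/r}V(y,r)$ for $r\leq2$.
\bigbreak
\textbf{Heat kernel.} For $0<t\leq2$ the Li--Yau estimates \cite{LY,Da} give
\begin{equation}\label{eq:LY}
p_t(x,y)+\sqrt t\,|\n_xp_t(x,y)|\leq \frac{C}{V(x,\sqrt t)}e^{-cd(x,y)^2/t},\qquad p_t(x,y)\geq \frac{c}{V(x,\sqrt t)}e^{-Cd(x,y)^2/t}.
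\end{equation}
Together with \eqref{eq:BG}, for such $t$ and $q\in\{1,\infty\}$ they imply
\begin{equation}\label{eq:smooth}
\|\n P_tf\|_q\leq Ct^{-1/2}\|f\|_q,\qquad \P\{d(B_0,B_t)\geq R\sqrt t\}\leq Ce^{-cR^2}.
\end{equation}
The case $q=1$ extends to finite measures $f$. We also have $\Lip(P_tf)\leq e^{Kt/2}\Lip(f)$, see \cite{BGL}.
\bigbreak
\textbf{Bochner's formula.} For smooth $u$,
\begin{equation}\label{eq:Bpt}
\tfrac12\Delta|\n u|^2\geq|\Hess u|^2+\<\n u,\n\Delta u\>-K|\n u|^2 .
\end{equation}
Since $C_c^\infty(M)$ is a core for $\Delta$ in $L^2(\mu)$, integration gives
\begin{equation}\label{eq:B}
\|\Hess u\|_2^2\leq\|\Delta u\|_2^2+K\|\n u\|_2^2,\qquad u\in\Dom(\Delta).
\end{equation}

\section{Geodesic random walks}\label{sec:walks}

Let $\pi:O(M)\to M$ be the orthonormal frame bundle. We give it the measure $\hat\mu$, which is $\mu$ on the base and normalized Haar measure on the fibres. Functions on $M$ are regarded as functions on $O(M)$. For $y\in\R^n$, let $\Phi_y(U)$ be the parallel transport of the frame $U$ along $s\mapsto\exp_{\pi U}(sUy)$, $0\leq s\leq1$.

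For a unit vector $\theta$, the flow $(\Phi_{s\theta})_{s\in\R}$ preserves $\hat\mu$ by Liouville's theorem. Thus $F\circ\Phi_{s\theta}=e^{isH_\theta}F$ for a self-adjoint operator $H_\theta$ on $L^2(\hat\mu)$. If $u\in\Dom(\Delta)$ then $u\in\Dom(H_\theta^2)$ and
\begin{equation}\label{eq:H}
iH_\theta u(U)=du(U\theta),\qquad (iH_\theta)^2u(U)=\Hess u(U\theta,U\theta),\qquad\|H_\theta^2u\|_2\leq\|\Hess u\|_2.
\end{equation}
This is clear for $u\in C_c^\infty(M)$ and extends by \eqref{eq:B}.
\bigbreak
Fix $\e>0$ and put $h:=\e^2$. Given steps $\xi_k\in\R^n$ independent of an initial frame $U_0$, the \emph{geodesic random walk} is
\[
U_k:=\Phi_{\e\xi_k}(U_{k-1}),\qquad X_k:=\pi U_k.
\]
Except in Section \ref{sec:unif}, the steps are independent copies of a vector $\xi$ with mean zero and identity covariance. We consider two conditions, with a constant $b\geq1$.
\begin{itemize}
\item[(N)] $\xi=r\theta$ with $r\in\R$ and $|\theta|=1$. Conditionally on $\theta$, the variable $r$ has a density bounded by $b$, and $\E[|r|^3\,|\,\theta]\leq b$.
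\item[(I)] $\xi$ has a rotation-invariant density $q$ with $b^{-1}\mathbf 1_{\{|y|\leq1/b\}}\leq q(y)\leq be^{-|y|^2/b}$.
\end{itemize}
The uniform law on a cube satisfies (N). The Gaussian law and the uniform law on a ball satisfy (I). Condition (I) implies (N), with a constant depending on $n$ and $b$, on taking $\theta$ uniform and $r$ symmetric and independent of $\theta$.

Set $QF:=\E[F\circ\Phi_{\e\xi}]$. Under (I), $Q$ maps functions on $M$ to functions on $M$. The process $X$ is then a Markov chain with kernel $Q$, and $Q$ is self-adjoint on $L^2(\mu)$.

\section{Taylor expansion}\label{sec:taylor}

For $w\in L^2(\hat\mu)$ define the energy
\[
\mathcal E(w):=\E\,\<w,\min(\e^2H_\theta^2,1)w\>,
\]
where the expectation is over $\theta$.

\begin{lemma}\label{lem:step}
Suppose (N) holds. Then, with constants depending only on $b$,
\begin{align}
c\,\mathcal E(w)&\leq\|w\|_2^2-\|Q^*w\|_2^2,\label{eq:diss}\\
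|\<w,Qu-u-\tfrac h2\Delta u\>|&\leq Ch\,\mathcal E(w)^{1/2}\|\Hess u\|_2\label{eq:bil}
\end{align}
for all $w\in L^2(\hat\mu)$ and $u\in\Dom(\Delta)$.
\end{lemma}

\begin{proof}
Let $\varphi_\theta(\lambda):=\E[e^{i\lambda r}|\theta]$. We claim that
\begin{equation}\label{eq:cramer}
1-|\varphi_\theta(\lambda)|^2\geq c\min(\lambda^2,1).
\end{equation}
The left-hand side is $\E[1-\cos\lambda z\,|\,\theta]$, where $z$ is the difference of two conditionally independent copies of $r$. This variable has density at most $b$, and $|z|\leq R$ with probability at least $1/2$ for some $R=R(b)$. For $a\leq1$, the points $z\in[-R,R]$ with $\operatorname{dist}(\lambda z,2\pi\mathbb Z)\leq a\min(|\lambda|,1)$ form a set of length at most $2a(R+2)$. For small $a=a(b)$ this set has probability at most $1/4$, which proves \eqref{eq:cramer}.

Since $Q^*w=\E[\bar\varphi_\theta(\e H_\theta)w]$, Jensen's inequality gives $\|Q^*w\|_2^2\leq\E\<w,|\varphi_\theta|^2(\e H_\theta)w\>$. This implies \eqref{eq:diss}.

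By \eqref{eq:H} and the first two moments of $\xi$,
\begin{equation}\label{eq:symbol}
Qu-u-\tfrac h2\Delta u=\E[s_\theta(\e H_\theta)u],\qquad s_\theta(\lambda):=\E[e^{i\lambda r}-1-i\lambda r+\tfrac12\lambda^2r^2\,|\,\theta].
\end{equation}
We have $s_\theta(\lambda)=\lambda^2g_\theta(\lambda)$ with $|g_\theta(\lambda)|\leq C\min(|\lambda|,1)$. The left-hand side of \eqref{eq:bil} is therefore at most $h\,\E[\|\bar g_\theta(\e H_\theta)w\|_2\|H_\theta^2u\|_2]$. Now use \eqref{eq:H} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Main results}\label{sec:main}

Let $\nu_x$ be the uniform distribution on $B(x,\e/b)$. We begin with a walk started from $\nu_x$, for which no assumption on volume is needed.

\begin{proposition}\label{prop:ball}
Suppose (I) holds, $N\geq1$ and $Nh\leq1$. Then for every $x\in M$,
\[
\W(\nu_xQ^N,\delta_xP_{Nh})\leq C\e,\qquad\TV(\nu_xQ^N,\delta_xP_{Nh})\leq C/\sqrt N,
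\]
where $C$ depends only on $n$, $b$ and $K$.
\end{proposition}

\begin{proof}
Let $\mu_m:=\nu_xQ^m$, with density $w_m=Q^mw_0$. Put $m_j:=\lfloor2^{-j}N\rfloor$ and let $J$ be the index with $m_J=1$, so that $m_{J+1}=0$. Put
\[
\ell_j:=m_j-m_{j+1}\geq m_j/2,\qquad r_j:=\e\sqrt{m_j\vee1}\leq2r_{j+1}.
\]
For $j\leq J$, Lemma \ref{lem:tail} and \eqref{eq:smooth} show that each measure $\nu$ among $\mu_{m_j}$, $\mu_{m_{j+1}}$ and $\mu_{m_{j+1}}P_{\ell_jh}$ satisfies
\begin{equation}\label{eq:tails}
\nu\{d(x,\cdot)\geq Rr_j\}\leq Cm_j^{n/4}e^{-cR^2},\qquad R\geq0.
\end{equation}
We shall use that $\exp(C'\sqrt{\log(m+1)})\leq Cm^{1/8}$ for any fixed $C'$.

We first bound $a_j:=V(x,r_j)^{1/2}\|w_{m_j}\|_2$. By Minkowski's inequality, \eqref{eq:LY}, \eqref{eq:BG} and \eqref{eq:tails},
\[
\|P_{\ell_jh}w_{m_{j+1}}\|_2\leq\int p_{2\ell_jh}(y,y)^{1/2}\,d\mu_{m_{j+1}}(y)\leq\frac{C\int e^{Cd(x,y)/r_j}\,d\mu_{m_{j+1}}(y)}{V(x,r_j)^{1/2}}\leq\frac{Cm_j^{1/8}}{V(x,r_j)^{1/2}}.
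\]
Proposition \ref{prop:op} then gives $a_j\leq Cm_j^{1/8}+Cm_j^{-1}a_{j+1}$. We have $a_{J+1}\leq C$, and $Cm_j^{-1}\leq1/2$ except for a bounded number of indices next to $J$. Downward induction yields $a_j\leq Cm_j^{1/8}$.

Next consider the signed measure $\sigma_j:=\mu_{m_j}-\mu_{m_{j+1}}P_{\ell_jh}$, which has total mass zero. By Proposition \ref{prop:op} and the bound on $a_{j+1}$, its density has $L^2$ norm at most $Cm_j^{-7/8}V(x,r_j)^{-1/2}$. Take $R=C'\sqrt{\log(m_j+1)}$ with $C'$ large. Using Cauchy--Schwarz and \eqref{eq:BG} on $B(x,Rr_j)$, and \eqref{eq:tails} outside it, we find
\begin{equation}\label{eq:sigma}
\int\Big(1+\frac{d(x,y)}{r_j}\Big)d|\sigma_j|(y)\leq Ce^{CR}m_j^{-7/8}+Cm_j^{-1}\leq Cm_j^{-3/4}.
\end{equation}
In particular $|\sigma_j(g)|\leq C\e m_j^{-1/4}\Lip(g)$, and $\sum_{j\leq J}m_j^{-1/4}\leq C$.

Finally,
\[
\mu_N-\delta_xP_{Nh}=(\nu_x-\delta_x)P_{Nh}+\sum_{j=0}^J\sigma_jP_{(N-m_j)h}.
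\]
Testing against a Lipschitz function gives the first assertion. Now let $|f|\leq1$. The term $j=0$ contributes at most $CN^{-3/4}$ by \eqref{eq:sigma}. In every other term the semigroup acts for a time $s\geq Nh/2$, so $\Lip(P_sf)\leq C/\sqrt{Nh}$. These terms contribute at most $C\e/\sqrt{Nh}=C/\sqrt N$ in total.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $\Ric\geq-K$ and (I) holds. Let $X_0=B_0=x$, let $t=N\e^2$ and set $v(y):=t^{-n/2}V(y,\sqrt t)$. Then
\[
\TV(\L(X_N),\L(B_t))\leq\frac{C}{v(x)\sqrt N},\qquad\W(\L(X_N),\L(B_t))\leq\frac{C\e}{\inf_Mv},
\]
where $C$ depends only on $n$, $b$ and an upper bound for $Kt$.
\end{theorem}

\begin{proof}
After rescaling the metric we may assume $t=1$, so $\e=N^{-1/2}$. Keep only those steps that are shorter than $\e/b$ and stop before the cut locus. The Jacobian bound and (I) then give
\[
Q(y,\cdot)\geq c\e^{-n}V(y,\e/b)\,\nu_y.
\]
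By \eqref{eq:BG} it follows that $Q(y,\cdot)\geq\alpha\nu_y$ for all $y\in S$, where $\alpha\leq1/2$ and
\begin{itemize}
\item $S=B(x,1)$ and $\alpha=cv(x)$ for the first assertion;
\item $S=M$ and $\alpha=c\inf_Mv$ for the second, where we may assume $\inf_Mv>0$.
\end{itemize}

Construct the chain using independent coins with success probability $\alpha$. If $X_{k-1}=y\in S$, draw $X_k$ from $\nu_y$ when the $k$th coin succeeds, and from $(Q(y,\cdot)-\alpha\nu_y)/(1-\alpha)$ otherwise. If $y\notin S$, draw $X_k$ from $Q(y,\cdot)$. Let $\tau$ be the time of the first success, and put
\[
Y:=X_{\tau-1},\qquad D:=\sum_{k\leq\tau}d(X_{k-1},X_k).
\]
The event $\{\tau\geq k\}$ is determined before step $k$, and given the past that step has law $Q(X_{k-1},\cdot)$. So $\E\tau=1/\alpha$ and $\E D\leq C\e/\alpha$.

On $\{\tau\leq N,\ Y\in S\}$, the conditional law of $X_N$ given $(\tau,Y)$ is $\nu_YQ^m$ with $m=N-\tau$. By Proposition \ref{prop:ball} this is within $C\e$ of $\delta_YP_{mh}$ in $\W$, and also in total variation if $\tau\leq N/2$. Moreover
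\[
\L(B_1)=(\delta_xP_{\tau h})P_{mh},\qquad \W(\delta_Y,\delta_xP_{\tau h})\leq d(x,Y)+C\e\sqrt\tau.
\]
Hence $\delta_YP_{mh}$ is within $C(d(x,Y)+\e\sqrt\tau)$ of $\L(B_1)$ in $\W$. By \eqref{eq:smooth} the same holds in total variation if $\tau\leq N/2$. Since $d(x,Y)\leq D$, these errors have expectation at most $C\e/\alpha$.

For the first assertion, the remaining event has probability at most
\[
\P\{\tau>N/2\}+\P\{D\geq1\}\leq C\e/\alpha.
\]
For the second, the remaining event is $\{\tau>N\}$. On it, $\W(\delta_{X_N},\L(B_1))\leq D+C\leq D+C\e\sqrt\tau$, which again has expectation at most $C\e/\alpha$.
\end{proof}

The next theorem needs neither isotropy nor a volume bound.

\begin{theorem}\label{thm:general}
Suppose $\Ric\geq-K$ and (N) holds. Suppose $U_0$ has a density $w_0\in L^2(\hat\mu)$, and let $B_0$ have the law of $X_0$. Then for $t=N\e^2$ and $f\in H^1(M)$,
\[
|\E f(X_N)-\E f(B_t)|\leq C\e\sqrt{1+Kt}\;\|w_0\|_2\|\n f\|_2,
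\]
where $C$ depends only on $b$.
\end{theorem}

\begin{proof}
Put $L:=-\frac h2\Delta$, $u_j:=e^{-jL}f$ and $w_k:=(Q^*)^kw_0$. Writing $j=N-k-1$, the difference to be estimated is $\sum_{k<N}\<w_k,Qu_j-u_{j+1}\>$. We have $\|w_k\|_2\leq\|w_0\|_2$. The term $j=0$ is therefore at most $C\e\|w_0\|_2\|\n f\|_2$. For $j\geq1$ the spectral theorem gives
\begin{equation}\label{eq:time}
\|u_j+\tfrac h2\Delta u_j-u_{j+1}\|_2\leq\|L^2e^{-jL}f\|_2\leq Cj^{-3/2}\e\|\n f\|_2,
\end{equation}
which is summable in $j$. By \eqref{eq:bil}, what remains is at most
\[
C\Big(\sum_k\mathcal E(w_k)\Big)^{1/2}\Big(\sum_{j=1}^Nh^2\|\Hess u_j\|_2^2\Big)^{1/2}.
\]
By \eqref{eq:diss} the first sum telescopes, and is at most $C\|w_0\|_2^2$. By \eqref{eq:B} and the inequality $\sum_{j\geq1}\lambda^2e^{-2j\lambda}\leq\lambda/2$, the second is at most $h(1+Kt)\|\n f\|_2^2$.
\end{proof}

\section{Uniform approximation}\label{sec:unif}

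In this section $M$ is compact, with $\bar\mu:=\mu/\mu(M)$. Constants depend on $n$, $K$, an upper bound for the diameter and a lower bound for $\mu(M)$. Define the Taylor remainder
\[
\rho_u(U,y):=u(\exp_{\pi U}Uy)-u(\pi U)-du(Uy)-\tfrac12\Hess u(Uy,Uy).
\]
Theorem \ref{thm:third} shows that if $u$ is smooth with $|\n u|\leq1$ and $\|\n\Delta u\|_1\leq\Lambda$, where $\Lambda\geq1$, then
\begin{equation}\label{eq:rem}
\int|\rho_u(U,y)|\,d\hat\mu(U)\leq C\Lambda^{3/4}|y|^{11/5}.
\end{equation}
In computing $\W$ it suffices to use smooth $1$-Lipschitz test functions $f$.

\begin{theorem}\label{thm:mart}
Let $(\xi_k)$ be martingale differences with identity conditional covariance and $\E|\xi_k|^3\leq b$. Suppose $U_0$ has a density bounded by $\Theta$, and let $B_0$ have the law of $X_0$. Then for $t=N\e^2\leq1$,
\[
\W(\L(X_N),\L(B_t))\leq Cb\,\Theta\,\e^{1/5}.
\]
\end{theorem}

\begin{proof}
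Conditionally on all the steps, $U_k$ has density at most $\Theta$, since each $\Phi_y$ preserves $\hat\mu$. Let $u_j:=P_{jh}f$. Then $|\n u_j|\leq C$, and $\|\n\Delta u_j\|_1\leq C\|\n\Delta u_j\|_2\leq C/(jh)$ by the spectral theorem. For $j=N-k-1\geq1$, the moment conditions give
\[
\E[u_j(X_{k+1})-u_{j+1}(X_k)]=\E\rho_{u_j}(U_k,\e\xi_{k+1})+\E(u_j+\tfrac h2\Delta u_j-u_{j+1})(X_k).
\]
By \eqref{eq:rem} and \eqref{eq:time}, this is at most $Cb\Theta\big(\e^{1/5}h(jh)^{-3/4}+\e j^{-3/2}\big)$ in absolute value. The term $j=0$ is at most $C\e$, and $b\Theta\geq c$. Summing over $k$ completes the proof.
\end{proof}

Now let $W$ and $W'=\exp_W\delta$ be identically distributed. As in \cite{T}, fix $\lambda>0$ and define $R_1$ and $R_2$ by
\[
\E[\delta|W]=\lambda R_1,\qquad\E[\delta\otimes\delta|W]=\lambda\Big(2R_2+\sum_ie_i\otimes e_i\Big),
\]
where $(e_i)$ is an orthonormal basis of $T_WM$.

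\begin{theorem}\label{thm:pairs}
Suppose the law of $(W,\delta)$ is at most $\Theta$ times the image of $\hat\mu\otimes\kappa$ under $(U,y)\mapsto(\pi U,Uy)$, for some probability measure $\kappa$ on $\R^n$. Then
\[
\W(\L(W),\bar\mu)\leq C\Big(\E|R_1|+\big(\Theta\,\E|R_2|^2\big)^{1/2}+\frac\Theta\lambda\int|y|^{11/5}d\kappa(y)\Big).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:LY} we have $p_1\geq c$, so the oscillation of $P_tf$ decays exponentially. With \eqref{eq:smooth} this gives $\Lip(P_tf)\leq Ce^{-ct}$. The solution $u=-\int_0^\infty(P_tf-\bar\mu(f))\,dt$ of the Stein equation $\frac12\Delta u=f-\bar\mu(f)$ therefore satisfies $|\n u|\leq C$ and $|\n\Delta u|\leq2$. By \eqref{eq:B}, $\E|\Hess u|^2(W)\leq C\Theta$. Taylor expansion of $0=\E[u(W')-u(W)]$ and \eqref{eq:rem} give
\[
\big|\E[\tfrac12\Delta u(W)+du(R_1)+\Hess u(R_2)]\big|\leq\frac{C\Theta}{\lambda}\int|y|^{11/5}d\kappa(y),
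\]
and the result follows by Cauchy--Schwarz.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples the step law is any law satisfying (I).
\bigbreak
\textbf{A collapsing manifold.} We use a metric of the type introduced by Nabonnand \cite{Na} and Wei \cite{We}.

\begin{proposition}\label{prop:collapse}
There are a complete manifold with $\Ric>0$, a point $x$ and a constant $a>0$ with the following property. For $t_N=e^{20aN}$ and $\e^2=t_N/N$, the walk and the Brownian motion from $x$ satisfy $\TV(\L(X_N),\L(B_{t_N}))\to1$.
\end{proposition}

\begin{proof}
On $\R^9\times S^1$ let $r$ be the radial coordinate, put $s:=1+r^2$, and take
\[
g=dr^2+F^2g_{S^8}+G^2d\phi^2,\qquad F=rs^{-1/4},\quad G=s^{-1/2}.
\]
The eigenvalues of the Ricci tensor are
\[
-8\frac{F''}F-\frac{G''}G=\frac{13}{s^2},\qquad-\frac{G''}G-8\frac{F'G'}{FG}=\frac{9+2r^2}{s^2},\qquad-\frac{F''}F+7\frac{1-F'^2}{F^2}-\frac{F'G'}{FG}.
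\]
The last is positive because $F''/F<0$, $0<F'\leq1$ and $G'\leq0$. Let $x$ be a point with $r=0$.

The field $\partial_\phi$ is Killing and has length $s^{-1/2}$, so its inner product with the velocity of a geodesic is constant. Let $\omega_k$ be the cosine of the angle between the $k$th step and $\partial_\phi$. Then $s(X_k)\leq s(X_{k-1})/\omega_k^2$, whatever the length of the step. The $\omega_k$ are independent and identically distributed, with $\E|\log|\omega_k||<\infty$. So there is $a>0$ such that $\P\{r(X_N)\leq e^{aN}\}\to1$, uniformly in $\e$.

On the other hand, $\mu\{r\leq R\}\leq CR^9$. Since $K=0$, the bound \eqref{eq:LY} holds for all $t$ by scaling. Also $V(x,R)\geq cR$ for $R\geq1$, since a complete non-compact manifold with $\Ric\geq0$ has at least linear volume growth. Hence $\P\{r(B_{t_N})\leq e^{aN}\}\leq Ce^{9aN}t_N^{-1/2}\to0$.
\end{proof}

By Proposition \ref{prop:ball} and scaling, the same walks are within $C/\sqrt N$ of Brownian motion when started from $\nu_x$. The failure is thus caused by the starting point alone.
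\bigbreak
\textbf{A smoothed cone.} Here the rate in Theorem \ref{thm:main} is seen to be optimal.

\begin{proposition}\label{prop:sharp}
For every $\gamma>1/2$ there is a complete surface of non-negative curvature, with $\inf_{y,r}V(y,r)/r^2>0$, on which for $\e=1$ the sequence $N^\gamma\sup_y\TV(\delta_yQ^N,\delta_yP_N)$ is unbounded.
\end{proposition}

\begin{proof}
Choose $1<\beta<\min(2,2\gamma)$. Take a surface of revolution of non-negative curvature that agrees with the cone $dr^2+(r/\beta)^2d\phi^2$, $\phi\in\R/2\pi\mathbb Z$, for $r\geq r_0$. We obtain these surfaces for different $r_0$ by scaling one of them. The volume condition follows from the Bishop--Gromov theorem. The function $r^\beta e^{i\phi}$ extends to a global conformal coordinate, whose real part $u$ is harmonic and of polynomial growth. So $P_Nu=u$.

Let $x$ be the point $(r,\phi)=(a,0)$. Unrolling the cone shows that as $r_0\to0$,
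\[
Qu(x)\to\E\operatorname{Re}(a+\xi)^\beta,
\]
where $\xi\in\mathbb C$ and the principal branch is used. As $a\to0$, this limit tends to $\E|\xi|^\beta\sin(\beta\pi)/(\beta\pi)\neq0$, while $u(x)=a^\beta\to0$. Fix $a$ and $r_0$ such that $Qu(x)\neq u(x)$.

Suppose the sequence is bounded, and choose $\eta>0$ with $\beta(\frac12+2\eta)<\gamma$. In the splitting used for Theorem \ref{thm:main} we may take $S=M$ and $\alpha\geq c$, and then $D$ has bounded moments of every order. Together with Lemma \ref{lem:tail}, rescaled, this bounds every moment of $d(y,X_N)/N^{1/2+\eta}$, uniformly in $N$ and in the starting point $y$. The same holds for $B_N$. Truncating $u$ outside $B(y,N^{1/2+2\eta})$ gives
\[
|Q^Nu(y)-u(y)|\leq C(1+d(x,y))^\beta\big(N^{\beta(1/2+2\eta)-\gamma}+N^{-1}\big).
\]
Thus $Q^{N+1}u(x)=Q(Q^Nu)(x)$ converges both to $u(x)$ and to $Qu(x)$, a contradiction.
\end{proof}

\section{Operator estimates}\label{sec:op}

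In this section (I) holds and constants depend only on $n$, $b$ and $K$.

\begin{proposition}\label{prop:op}
If $m\geq1$ and $mh\leq1$ then $\|Q^m-P_{mh}\|_{L^2(\mu)\to L^2(\mu)}\leq C/m$.
\end{proposition}

\begin{proof}
On $L^2(\mu)$ put $A:=I-Q$ and $L:=-\frac h2\Delta$. Here $\varphi=\varphi_\theta$ is real and independent of $\theta$, and $\<w,Qw\>=\E\<w,\varphi(\e H_\theta)w\>$. By \eqref{eq:cramer} we have $1-\varphi(\lambda)\geq c\min(\lambda^2,1)$. Since $\varphi\geq0$ near zero, we also have $\varphi\geq-1+c$. Hence $\mathcal E(w)\leq C\|A^{1/2}w\|_2^2$, and the spectrum of $Q$ lies in $[-1+c,1]$.

By \eqref{eq:B}, $h\|\Hess u\|_2\leq C\|(L+Kh)u\|_2$. Since $r$ is symmetric, the symbol in \eqref{eq:symbol} satisfies $|s_\theta(\lambda)|\leq C\lambda^4$. So \eqref{eq:bil}, \eqref{eq:symbol} and \eqref{eq:H} give, for $u\in\Dom(L)$,
\begin{align}
|\<w,(L-A)u\>|&\leq C\|A^{1/2}w\|_2\,\|(L+Kh)u\|_2,&&w\in L^2(\mu),\label{eq:B1}\\
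|\<w,(L-A)u\>|&\leq C\|(L+Kh)w\|_2\,\|(L+Kh)u\|_2,&&w\in\Dom(L).\label{eq:B2}
\end{align}

Let $|\arg z|\leq3\pi/4$ and $|z|\geq1/m$, so that $Kh\leq K|z|$. Put $G_z:=(A+z)^{-1}$ and $R_z:=(L+z)^{-1}$. By the spectral theorem, $\|AG_z\|\leq C$ and $\|(L+Kh)R_z\|\leq C$. Put $T_z:=(L-A)R_z$. The resolvent identity and its adjoint read $G_z-R_z=G_zT_z=T_{\bar z}^*G_z$, so
\[
G_z-R_z=R_zT_z+T_{\bar z}^*G_zT_z.
\]
By \eqref{eq:B2}, $\|R_zT_z\|\leq C$. By \eqref{eq:B1}, $\|T_z^*w\|_2\leq C\|A^{1/2}w\|_2$, and likewise for $\bar z$. Using this twice,
\[
\|T_{\bar z}^*G_zT_z\|\leq C\|A^{1/2}G_zT_z\|=C\|T_z^*G_{\bar z}A^{1/2}\|\leq C\|AG_{\bar z}\|\leq C.
\]
Thus $\|G_z-R_z\|\leq C$. Integrating along the boundary of the region just considered,
\[
\|e^{-mA}-e^{-mL}\|=\frac1{2\pi}\Big\|\int e^{mz}(G_z-R_z)\,dz\Big\|\leq\frac Cm.
\]
Finally $|q^m-e^{-m(1-q)}|\leq C/m$ for $q\in[-1+c,1]$, so $\|Q^m-e^{-mA}\|\leq C/m$.
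\end{proof}

\begin{lemma}\label{lem:tail}
If $m\geq1$ and $r:=\e\sqrt m\leq1$ then $\nu_xQ^m\{d(x,\cdot)\geq Rr\}\leq Cm^{n/4}e^{-cR^2}$ for all $R\geq0$.
\end{lemma}

\begin{proof}
Let $\psi:=d(x,\cdot)$ and $\chi:=Q\psi-\psi$, so that $|\chi|\leq C\e$. Put
\[
Z:=\sum_{k=1}^m\big(\psi(X_k)-Q\psi(X_{k-1})\big),\qquad\hat Z:=\sum_{k=1}^m\big(\psi(X_{k-1})-Q\psi(X_k)\big).
\]
Then $2(\psi(X_m)-\psi(X_0))=Z-\hat Z+\chi(X_0)-\chi(X_m)$. By (I), the martingale increments of $Z$ are conditionally sub-Gaussian at scale $\e$. Hence $\E_ye^{\lambda Z}\leq e^{C\lambda^2r^2}$ for all $y\in M$ and $\lambda\in\R$.

The $\sigma$-finite law of the chain started from $\mu$ is invariant under time reversal, which exchanges $Z$ and $\hat Z$. For $f,g\geq0$ and $\lambda\geq0$, Cauchy--Schwarz therefore gives
\[
\E_\mu\big[f(X_0)g(X_m)e^{\lambda(\psi(X_m)-\psi(X_0))}\big]\leq e^{C\lambda\e+C\lambda^2r^2}\|f\|_2\|g\|_2.
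\]
Let $f$ be the density of $\nu_x$ and $g$ the indicator of the annulus $\{Rr\leq\psi<(R+1)r\}$. By \eqref{eq:BG}, $\|f\|_2\|g\|_2\leq Cm^{n/4}e^{CR}$. Taking $\lambda=cR/r$ with $c$ small, the annulus has $\nu_xQ^m$-measure at most $Cm^{n/4}e^{-cR^2}$. Now sum over the annuli with parameters $R,R+1,\dots$.
\end{proof}

\section{Derivative estimates}\label{sec:der}

Here $M$ and the constants are as in Section \ref{sec:unif}. For a smooth function $u$, let $S(U):=\Hess u(U\cdot,U\cdot)$, a symmetric bilinear form on $\R^n$. The following theorem says that, on average, the Hessian is H\"older continuous along geodesics.

\begin{theorem}\label{thm:third}
Suppose $|\n u|\leq1$ and $\|\n\Delta u\|_1\leq\Lambda$ with $\Lambda\geq1$. Then for all $y\in\R^n$,
\[
\int|S\circ\Phi_y-S|\,d\hat\mu\leq C\Lambda^{3/4}|y|^{1/5}.
\]
\end{theorem}

Since $\rho_u(\cdot,y)=\int_0^1(1-\sigma)(S\circ\Phi_{\sigma y}-S)(y,y)\,d\sigma$, this implies \eqref{eq:rem}.

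\begin{proof}
Put $s:=|y|$, $T:=S\circ\Phi_y-S$ and $\Gamma(a,a'):=\<\n a,\n a'\>$. Call a smooth function $a$ \emph{admissible at level} $\Lambda_*\geq1$ if $|\n a|\leq C$ and $\|\n\Delta a\|_1\leq C\Lambda_*$. The left-hand side of \eqref{eq:Bpt} has integral zero, and the negative part of the right-hand side has integral at most $C\Lambda_*$. By polarization, admissible $a$ and $a'$ therefore satisfy
\begin{equation}\label{eq:adm}
\|\Hess a\|_2^2+\|\n\Gamma(a,a')\|_2^2+\|\Delta\Gamma(a,a')\|_1\leq C\Lambda_*.
\end{equation}
In particular $\|T\|_2\leq C\Lambda^{1/2}$. This proves the theorem if $s\Lambda\geq1$, so assume $s\Lambda<1$.
\medbreak
\emph{Step 1: evaluating $T$ on gradients.} For a function $G$ on $M$, invariance of $\hat\mu$ gives
\[
\omega(G):=\|G\circ\Phi_y-G\|_1\leq\min(2\|G\|_1,\ s\|\n G\|_1).
\]
Let $a_0,a_1,a_2$ be admissible, put $F:=\Gamma(a_1,a_2)$ and let $0<\eta\leq1$. By \eqref{eq:smooth}, \eqref{eq:B} and \eqref{eq:adm},
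\[
\|\n(F-P_\eta F)\|_1\leq\int_0^\eta\|\n P_t\Delta F\|_1dt\leq C\sqrt\eta\,\Lambda_*,\qquad\|\Hess P_\eta F\|_2\leq C(\Lambda_*/\eta)^{1/2}.
\]
Since $\|\n P_\eta F\|_2\leq\|\n F\|_2$, it follows that $\|\n\Gamma(a_0,P_\eta F)\|_1\leq C\Lambda_*+C(\Lambda_*/\eta)^{1/2}$. Split $F$ into $P_\eta F$ and $F-P_\eta F$, and take $\eta=s\Lambda_*^{-1/2}$. We obtain
\[
\omega(\Gamma(a_0,F))\leq C\Omega,\qquad\Omega:=s^{1/2}\Lambda_*^{3/4}+s\Lambda_*.
\]
Suppose now that $u$, $a$ and $a'$ are admissible. The identity
\[
2\Hess u(\n a,\n a')=\Gamma(a,\Gamma(u,a'))+\Gamma(a',\Gamma(u,a))-\Gamma(u,\Gamma(a,a'))
\]
shows that $\omega(\Hess u(\n a,\n a'))\leq C\Omega$. Write $\hat a(U):=U^{-1}\n a$, so that $\|\hat a\circ\Phi_y-\hat a\|_2\leq s\|\Hess a\|_2$. By Cauchy--Schwarz, replacing $\hat a\circ\Phi_y$ and $\hat a'\circ\Phi_y$ by $\hat a$ and $\hat a'$ as the arguments of $S\circ\Phi_y$ costs at most $Cs\Lambda_*$ in $L^1$. Hence
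\begin{equation}\label{eq:Tab}
\|T(\hat a,\hat a')\|_1\leq C\Omega.
\end{equation}
\medbreak
\emph{Step 2: a spanning family of gradients.} Put $d_z:=d(z,\cdot)$ and fix $x\in M$. By the Jacobian bound, the image of $\mu$ under $z\mapsto\n d_z(x)$ has density at most $C$ on the unit sphere of $T_xM$. Its mass is at least $c$, so it cannot concentrate near a hyperplane. Thus $\int|\<e,\n d_z(x)\>|\,d\mu(z)\geq c|e|$ for every $e\in T_xM$. Applying this twice, at every frame we have
\begin{equation}\label{eq:span}
|T|\leq C\iint|T(\hat d_z,\hat d_{z'})|\,d\mu(z)\,d\mu(z').
\end{equation}

By Laplacian comparison, $\Delta d_z\leq C(1+1/d_z)$ in the sense of distributions. As $\Delta d_z$ has total mass zero, it is a measure of total variation at most $C$. For $0<\varrho\leq1$ put $a_z:=P_{\varrho^2}d_z$. Then $|\n a_z|\leq C$, and \eqref{eq:smooth} gives
\[
\|\n\Delta a_z\|_1\leq C/\varrho,\qquad\|\n(a_z-d_z)\|_1\leq\int_0^{\varrho^2}\|\n P_t\Delta d_z\|_1dt\leq C\varrho.
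\]
So $u$ and all the $a_z$ are admissible at level $\Lambda_*=\Lambda+1/\varrho$. The function $E:=\int|\n(a_z-d_z)|\,d\mu(z)$ is bounded by $C$ and has integral at most $C\varrho$, so $\|E\|_2\leq C\sqrt\varrho$.

Replacing $d_z$ and $d_{z'}$ by $a_z$ and $a_{z'}$ in \eqref{eq:span} costs at most $C|T|E$. Integrating and using \eqref{eq:Tab},
\[
\|T\|_1\leq C\big(s^{1/2}(\Lambda+1/\varrho)^{3/4}+s(\Lambda+1/\varrho)+(\varrho\Lambda)^{1/2}\big).
\]
Take $\varrho=s^{2/5}$. Since $s\Lambda<1$, every term is at most $Cs^{1/5}\Lambda^{3/4}$.
\end{proof}

\end{document}
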